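\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Mtrop}{\mathcal{M}_{g,n}^{\mathrm{trop}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\val}{val}

\title{A short proof that tropical curves form a cone stack}
\author{Claude}
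\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Chan, Ulirsch, and Wise showed that the moduli functor of stable tropical curves is a geometric stack over rational polyhedral cones. We give a short proof of their theorem by recording an isomorphism of tropical curves as a matrix of edge lengths. The matrices that occur form a union of faces of one orthant, and both axioms of a cone stack follow from this by base change.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix integers $g,n\geq 0$ with $2g-2+n>0$. The moduli space of stable tropical curves of genus $g$ with $n$ legs is assembled from the orthants $\sigma_G=\Rp^{E(G)}$, one for each stable graph $G$ (see \cite{BMV, ACP}). Cavalieri, Chan, Ulirsch, and Wise \cite{CCUW} refined this space to a functor $\Mtrop$, whose value on a rational polyhedral cone $\sigma$ is the groupoid of stable tropical curves with edge lengths in the dual monoid of $\sigma$. Their work on the universal curve and on logarithmic tropicalization is built on a representability theorem for this functor \cite[Theorem~1]{CCUW}. The purpose of this note is to reprove that theorem, in the following slightly sharper form.

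\begin{maintheorem}\label{thm:main}
The moduli functor $\Mtrop$ is a cone stack. More precisely:
\begin{enumerate}[(i)]
\item for any two curves $\Gamma,\Gamma'\in\Mtrop(\sigma)$ over a cone $\sigma$, the functor $\Isom_\sigma(\Gamma,\Gamma')$ is represented by a union of faces of a single cone;
\item the morphism $\coprod_G\sigma_G\to\Mtrop$ is representable by cone complexes, strict, and a covering.
\end{enumerate}
\end{maintheorem}

\subsection*{Isomorphisms as matrices}
What has to be controlled in Theorem~\ref{thm:main} is the behavior of isomorphisms when edges shrink to length zero. The underlying graph then changes, new isomorphisms appear, and isomorphisms that were different may become equal.

We keep track of this with a matrix. Let $G$ and $H$ carry edge lengths, possibly zero, and let $\phi$ be an isomorphism between the resulting tropical curves. Index the rows by the edges of $G$ and the columns by the edges of $H$. In position $(e,e')$ leave two slots, one for each way of laying $e$ onto $e'$. Write the length of each edge $e$ in the slot that $\phi$ uses for it, and write $0$ everywhere else. The row sums are then the lengths on $G$, the column sums are the lengths on $H$, and the support of the matrix determines $\phi$. Contracting an edge just turns an entry into $0$. Whether a matrix arises in this way depends only on its support, so these matrices form a union of faces of an orthant. This is Proposition~\ref{prop:key}, and Theorem~\ref{thm:main} follows from it in a few lines.

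\subsection*{Earlier work}
There are two arguments for the theorem in \cite{CCUW}. The first \cite[Section~3.2]{CCUW} introduces a moduli functor of curves rigidified by a contraction from $G$ and proves that it is a cone. It then glues together a cone complex to represent each base change of this chart, checks the axioms, and computes the functor of points. Finally it obtains the diagonal from a general lemma on stacks with an atlas. Huszar, Marcus, and Ulirsch \cite{HMU} adapt the atlas argument to extended cones. The second argument, sketched in \cite[Section~3.4]{CCUW}, uses the diagram of cones indexed by stable graphs, which is the description adopted in later work such as \cite{MR, PRSS}. It is brief, but it depends on the equivalence between cone stacks and combinatorial cone stacks \cite[Section~2.2]{CCUW}. That equivalence needs both the general lemma on diagonals and a lemma on initial strict factorizations.

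The proof given here needs no rigidified functor, no gluing construction of the fiber products of charts, and none of these general results. The charts $\sigma_G$ are the usual ones. Our complex $R_{G,H}$ is also known as an abstract cone complex: in \cite[Section~3.3]{CCUW} it is described by gluing, as a by-product of the theorem. What we add is its embedding in an orthant, which makes its functor of points evident and lets us deduce the theorem from it. The underlying simplicial complex is a variant of the chessboard complexes of \cite{BLVZ}. For a different stack of tropical curves, defined over tropical spaces, the diagonal is treated in \cite[Theorem~3.18]{CGM}.

Section~\ref{sec:cones} and Section~\ref{sec:functor} recall definitions, and the proof occupies Sections~\ref{sec:matchings} and~\ref{sec:proof}. As in \cite{CCUW}, we test representability on cones. Appendix~\ref{sec:appendix} writes out this routine reduction for completeness.

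\section{Cone complexes and cone stacks}\label{sec:cones}

The definitions in this section are those of \cite[Sections~1 and~2.1]{CCUW}.

\subsection{Cones and subfans}
A \emph{cone} is a strictly convex rational polyhedral cone that spans $N\otimes\mathbb R$, for a lattice $N$ which is part of the data. Morphisms are integral linear maps. The dual monoid of a cone $\alpha$ is $S_\alpha=\Hom(\alpha,\Rp)$, so that
\[
\Hom(\alpha,\Rp^A)=S_\alpha^A
\]
for every finite set $A$. A \emph{face morphism} is an isomorphism onto a face. Fiber products of cones exist, and are cut out of the product by linear equations. The preimage of a face is a face, so face morphisms are stable under base change.

A \emph{cone complex} is a diagram of cones and face morphisms, containing identities and closed under composition, in which each face of each cone is the image of exactly one arrow and no two distinct arrows have the same source and target. A morphism from a cone to a cone complex factors through one of its cones, and finite limits of cone complexes are formed cone by cone. A morphism of cone complexes is \emph{strict} if it carries each cone isomorphically onto a cone.

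By a \emph{subfan} of a cone $C$ we mean a set $\Sigma$ of faces of $C$ that is closed under passing to faces. It is a cone complex, and $\Sigma(\alpha)$ is the set of morphisms $\alpha\to C$ that land in a member of $\Sigma$. For any morphism of cones $C'\to C$, the fiber product $C'\times_C\Sigma$ is therefore the subfan of $C'$ formed by the preimages of the members of $\Sigma$ and their faces.

\subsection{Cone stacks}
In the \emph{face topology} a cone complex is covered by its cones, and every covering of a cone has a section. A stack for this topology is thus the same thing as a category fibered in groupoids over cones. In particular, we may compute fiber products by evaluating on cones, and a morphism of stacks is a \emph{covering} if it is essentially surjective over each cone.

\begin{definition}\label{def:conestack}
A \emph{cone space} is a sheaf whose diagonal is representable by cone complexes and which has a strict covering by a cone complex. A \emph{cone stack} is a stack whose diagonal is representable by cone spaces and which has a strict covering by a cone space.
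\end{definition}

Cone complexes are cone spaces, and representability and strictness can be tested after base change to cones (Lemma~\ref{lem:local}). So statements (i) and (ii) of Theorem~\ref{thm:main} give the two conditions for $\Mtrop$ to be a cone stack.

\section{Tropical curves and their isomorphisms}\label{sec:curves}

\subsection{The moduli functor}\label{sec:functor}
All graphs are finite and connected. They carry vertex weights $h(v)\in\mathbb Z_{\geq 0}$ and $n$ labeled legs, and have genus $b_1+\sum_v h(v)=g$. They are stable, meaning that $2h(v)-2+\val(v)>0$ at each vertex. Summing this inequality bounds the number of vertices by $2g-2+n$, so there are finitely many such graphs up to isomorphism.

We regard an edge, including a loop, as the set of its two half-edges. Legs do not count as edges. An isomorphism consists of bijections on vertices and on half-edges that preserve edges, incidences, weights, and the position of each labeled leg.

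For $S\subseteq E(G)$, the \emph{contraction} $G/S$ collapses each connected component of the subgraph $(V(G),S)$ to a vertex, weighted by the genus of that component. It is again stable of genus $g$, and its edges are the elements of $E(G)\smallsetminus S$. An isomorphism $\phi\colon G\to H$ induces an isomorphism $G/S\to H/\phi(S)$ that agrees with $\phi$ on the remaining half-edges.

A \emph{tropical curve} over a cone $\alpha$ is a graph with a nonzero length in $S_\alpha$ on each edge. Isomorphisms of tropical curves are required to preserve lengths. For an arbitrary $d\in S_\alpha^{E(G)}$, we write $\Gamma(G,d)$ for the tropical curve obtained by contracting the edges on which $d$ vanishes.

\begin{definition}[{\cite[Section~3.1]{CCUW}}]
The stack $\calM=\Mtrop$ assigns to a cone $\alpha$ the groupoid of tropical curves over $\alpha$. Pullback along $u\colon\beta\to\alpha$ sends $\Gamma(G,d)$ to $\Gamma(G,u^\ast d)$, and sends an isomorphism to the one it induces on the contracted graphs.
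\end{definition}

The rule $d\mapsto\Gamma(G,d)$ is a morphism $\sigma_G=\Rp^{E(G)}\to\calM$. Taking $G$ to be the underlying graph of a curve and $d$ to be its lengths, we see that
\begin{equation}\label{eq:factor}
\text{every morphism from a cone to $\calM$ factors through some $\sigma_G$.}
\end{equation}

\subsection{The fan of matchings}\label{sec:matchings}
Fix graphs $G$ and $H$. Let $A$ be the set of all bijections $b\colon e\to e'$ from an edge of $G$ to an edge of $H$, and put $s(b)=e$ and $t(b)=e'$. The elements of $A$ are the slots of the introduction. The row and column sums are the morphisms
\[
s_\ast\colon\Rp^A\to\sigma_G,\quad (s_\ast a)(e)=\sum_{s(b)=e}a(b),
\qquad\qquad
t_\ast\colon\Rp^A\to\sigma_H,\quad (t_\ast a)(e')=\sum_{t(b)=e'}a(b).
\]

\begin{definition}
A \emph{matching} is a subset of $A$ of the form
\[
[\phi]=\big\{\phi|_e \;\big|\; e\in E(G)\smallsetminus S\big\},
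\]
where $\phi\colon G/S\to H/T$ is an isomorphism between contractions of $G$ and $H$.
\end{definition}

Matchings have three properties.
\begin{enumerate}[(a)]
\item\label{it:a} \emph{The maps $s$ and $t$ send $[\phi]$ bijectively onto $E(G)\smallsetminus S$ and $E(H)\smallsetminus T$.} This holds because $\phi$ is bijective on edges.
\item\label{it:b} \emph{The set $[\phi]$ determines $S$, $T$, and $\phi$.} It determines $S$ and $T$ by \ref{it:a}, and it records $\phi$ on half-edges. Since $G/S$ is connected, either it has just one vertex or every vertex carries a half-edge. So $\phi$ is determined on vertices as well.
\item\label{it:c} \emph{A subset of a matching is a matching.} For $B\subseteq[\phi]$, contract the edges $s(b)$ and $t(b)$ for all $b\in[\phi]\smallsetminus B$. The isomorphism induced by $\phi$ has matching $B$.
\end{enumerate}

By \ref{it:c}, the faces $\Rp^B\subseteq\Rp^A$ indexed by the matchings $B$ form a subfan $R_{G,H}$ of $\Rp^A$, and
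\begin{equation}\label{eq:points}
R_{G,H}(\alpha)=\big\{a\in S_\alpha^A \;\big|\; \text{the support of $a$ is a matching}\big\}.
\end{equation}
By \ref{it:a}, the restrictions of $s_\ast$ and $t_\ast$ to each of these faces are face morphisms.

\begin{proposition}\label{prop:key}
The fiber product $\sigma_G\times_\calM\sigma_H$ is represented by $R_{G,H}$, with projections $s_\ast$ and $t_\ast$.
\end{proposition}

\begin{proof}
Over a cone $\alpha$, the fiber product is the set of triples $(d,d',\phi)$, where $d\in S_\alpha^{E(G)}$, $d'\in S_\alpha^{E(H)}$, and $\phi\colon\Gamma(G,d)\to\Gamma(H,d')$ is an isomorphism. To such a triple we attach the matrix $a\in S_\alpha^A$ given by
\[
a(b)=\begin{cases} d(s(b)) & \text{if } b\in[\phi],\\ 0&\text{otherwise.}\end{cases}
\]
Its support is exactly $[\phi]$, because uncontracted edges have nonzero length. By \ref{it:a} we have $s_\ast a=d$, and since $\phi$ preserves lengths we also have $t_\ast a=d'$. Together with \ref{it:b}, this shows that $a$ determines the triple.

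Conversely, suppose that the support of $a\in S_\alpha^A$ is the matching of $\phi\colon G/S\to H/T$, and set $d=s_\ast a$ and $d'=t_\ast a$. By \ref{it:a}, the functions $d$ and $d'$ vanish on $S$ and $T$ respectively, while
\[
d(e)=a(\phi|_e)=d'(\phi(e))\neq 0\qquad\text{for all } e\in E(G)\smallsetminus S.
\]
So $\phi$ is an isomorphism $\Gamma(G,d)\to\Gamma(H,d')$, and the matrix of $(d,d',\phi)$ is $a$.

We thus have a bijection with the set \eqref{eq:points}. Pulling a triple back along $u\colon\beta\to\alpha$ applies $u^\ast$ to the lengths and removes from $[\phi]$ those $b$ with $u^\ast a(b)=0$. The matrix of the new triple is therefore $u^\ast a$, and the bijection is natural in $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (i)]
By \eqref{eq:factor}, the morphism $(\Gamma,\Gamma')\colon\sigma\to\calM\times\calM$ factors through some $\sigma_G\times\sigma_H$. Proposition~\ref{prop:key} gives
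\[
\Isom_\sigma(\Gamma,\Gamma')=\sigma\times_{\calM\times\calM}\calM=\sigma\times_{\sigma_G\times\sigma_H}R_{G,H},
\]
which is a subfan of the cone $\sigma\times_{\sigma_G\times\sigma_H}\Rp^A$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $U=\coprod_H\sigma_H$, with one graph $H$ from each isomorphism class. The morphism $U\to\calM$ is a covering by \eqref{eq:factor}. Given a cone $\sigma\to\calM$, factor it through some $\sigma_G$. Proposition~\ref{prop:key} gives
\[
\sigma\times_\calM U=\coprod_H\ \sigma\times_{\sigma_G}R_{G,H},
\]
which is a disjoint union of subfans of cones. It is strict over $\sigma$, because each cone of $R_{G,H}$ maps to $\sigma_G$ by a face morphism and face morphisms are stable under base change.
\end{proof}

\begin{remark}
Statement (i) is not a formal consequence of being a cone stack. For the classifying stack of $\mathbb Z/2\mathbb Z$, the automorphisms of the object over the zero cone form two points, and this is not a subfan of any cone.
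\end{remark}

\begin{remark}
Stability was used only to make $U$ finite. The same proof works for any class of connected weighted marked graphs that is closed under isomorphism and contraction. Moreover, the bijection in Proposition~\ref{prop:key} uses nothing about $S_\alpha$ beyond its being a commutative monoid. It therefore also describes isomorphisms of curves with lengths in $\Rp$ or in $\Rp\cup\{\infty\}$.
\end{remark}

\subsection{Groupoid presentations}
Proposition~\ref{prop:key} exhibits $\calM$ as the quotient of the groupoid
\[
\coprod_{G,H}R_{G,H}\rightrightarrows\coprod_G\sigma_G .
\]
The following examples recover the pictures in \cite[Section~3.3]{CCUW}.

\begin{example}
Let $(g,n)=(1,1)$, and let $G$ be a loop with one leg. Then $A$ consists of the identity and the flip of the loop, and the matchings are the subsets with at most one element. So $R_{G,G}$ is the boundary of the quadrant $\Rp^2$. Its two rays meet at the origin, where the loop is contracted and the flip becomes the identity.
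\end{example}

\begin{example}\label{ex:12}
Let $(g,n)=(1,2)$. There are two maximal graphs. The graph $G_1$ has two parallel edges and one leg at each vertex. The graph $G_2$ has a loop, joined by a bridge to a vertex that carries both legs.

Contracting either edge of $G_1$ leaves a loop, so each of the eight elements of $A$ for the pair $(G_1,G_1)$ is a matching by itself. The two automorphisms of $G_1$ give two disjoint matchings of size two. A nonempty matching for $(G_1,G_2)$ lays one edge of $G_1$ onto the loop of $G_2$, which can be done in four ways. For $(G_2,G_2)$ the maximal matchings come from the two automorphisms of $G_2$, which agree on the bridge. See Figure~\ref{fig:12}.
\end{example}

\begin{figure}[h]
\begin{tikzpicture}
\draw[thick] (0,1) -- (1,1);
\draw[thick] (2,1) -- (3,1);
\foreach \x in {0,1,2,3} {\fill (\x,1) circle (0.07); \fill (\x,0.2) circle (0.07);}
\node at (1.5,-0.6) {$R_{G_1,G_1}$};
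\foreach \x in {5.5,6.5} {\fill (\x,1) circle (0.07); \fill (\x,0.2) circle (0.07);}
\node at (6,-0.6) {$R_{G_1,G_2}$};
\draw[thick] (9,1) -- (10,0.2) -- (11,1);
\fill (9,1) circle (0.07);
\fill (10,0.2) circle (0.07);
\fill (11,1) circle (0.07);
\node at (10,-0.6) {$R_{G_2,G_2}$};
\end{tikzpicture}
\caption{The simplicial complexes of matchings in Example~\ref{ex:12}. Each fan is the cone over the complex drawn above its name.}
\label{fig:12}
\end{figure}

\appendix

\section{Testing on cones}\label{sec:appendix}

Definition~\ref{def:conestack} refers to base changes to arbitrary cone complexes and cone spaces. We check here that cones suffice. The argument is the usual one by which affine schemes suffice in algebraic geometry. For a morphism of stacks $\calY\to\calX$ and any $T\to\calX$, write $Y_T=\calY\times_\calX T$.

\begin{lemma}\label{lem:local}
Suppose that $Y_\sigma$ is a cone complex for every cone $\sigma\to\calX$.
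\begin{enumerate}[(i)]
\item If $T$ is a cone complex, then so is $Y_T$. If in addition every $Y_\sigma\to\sigma$ is strict, then $Y_T\to T$ is strict.
\item If $T$ is a cone space, then so is $Y_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $Y_T$ is a sheaf of sets, since the fiber of $Y_T(\alpha)\to T(\alpha)$ over a point is the set of sections of $Y_\alpha\to\alpha$.

(i) The cones $\sigma$ of $T$ are subsheaves with union $T$, and any two of them meet in a subfan of each. Hence the cone complexes $Y_\sigma$ are subsheaves with union $Y_T$, and any two of them meet in a subcomplex of each. So $Y_T$ is represented by their union along these subcomplexes. Each cone of this union lies, with all its faces, in a single $Y_\sigma$. The axioms of a cone complex are therefore inherited from the $Y_\sigma$, and so is strictness.

(ii) Let $W\to T$ be a strict covering by a cone complex. Then $Y_W$ is a cone complex by (i), and $Y_W\to Y_T$ is a strict covering because it is a base change of $W\to T$. For the diagonal, take two morphisms from a cone complex $Z$ to $Y_T$. Their composites with $Y_T\to T$ have as equalizer a cone complex $Z'$, because $T$ is a cone space. Over $Z'$ the two morphisms give two sections of $Y_{Z'}\to Z'$, which is a morphism of cone complexes by (i). The equalizer of these sections is a cone complex, and it is the equalizer of the two original morphisms.
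\end{proof}

\begin{thebibliography}{CCUW20}

\bibitem[ACP15]{ACP}
Dan Abramovich, Lucia Caporaso, and Sam Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), no.~4, 765--809.

\bibitem[BLV\v{Z}94]{BLVZ}
Anders Bj\"orner, L\'aszl\'o Lov\'asz, Sini\v{s}a T. Vre\'cica, and Rade T. \v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), no.~1, 25--39.

\bibitem[BMV11]{BMV}
Silvia Brannetti, Margarida Melo, and Filippo Viviani, \emph{On the tropical Torelli map}, Adv. Math. \textbf{226} (2011), no.~3, 2546--2586.

\bibitem[CCUW20]{CCUW}
Renzo Cavalieri, Melody Chan, Martin Ulirsch, and Jonathan Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020), e23, arXiv:1704.03806.

\bibitem[CGM20]{CGM}
Renzo Cavalieri, Andreas Gross, and Hannah Markwig, \emph{Tropical $\psi$ classes}, arXiv:2009.00586 (2020).

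\bibitem[HMU19]{HMU}
Alana Huszar, Steffen Marcus, and Martin Ulirsch, \emph{Clutching and gluing in tropical and logarithmic geometry}, J. Pure Appl. Algebra \textbf{223} (2019), no.~5, 2036--2061.

\bibitem[MR21]{MR}
Sam Molcho and Dhruv Ranganathan, \emph{A case study of intersections on blowups of the moduli of curves}, arXiv:2106.15194 (2021).

\bibitem[PRSS24]{PRSS}
Rahul Pandharipande, Dhruv Ranganathan, Johannes Schmitt, and Pim Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546 (2024).

\end{thebibliography}

\end{document}
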